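\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\mbf}[1]{\mathbf{#1}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Imperfect Mirrors Are Complete and Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Restricting the spinors of $SO(4N+2)$ to subgroups yields chiral, anomaly-free gauge theories known as imperfect mirrors of the Standard Model. We extend this mechanism so that it yields every chiral, anomaly-free theory with gauge group $SU(n_1)\otimes\dots\otimes SU(n_k)\otimes U(1)^m$. One combines mirrors into a collection invariant under the Weyl group and discards vector-like fermions. For abelian groups the $\mbf{16}$ of $SO(10)$ suffices, whatever the rank. We then prove that the smallest chiral, anomaly-free $U(1)^m$ theory with integer charges has exactly $2\lceil 4m/3\rceil$ Weyl fermions for every $m\geq2$, a number previously known for $m\leq3$, and that mirrors attain it. The same lower bound holds for every compact gauge group of rank $m$.
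\end{abstract}

\maketitle

\section{Introduction}

The fermions of the Standard Model (SM) are light because its gauge symmetry forbids their masses. If the states responsible for dark matter or neutrino masses are protected in the same way, their charges must solve the anomaly equations, a system of cubic equations in integers. A model builder would like to know how to produce all chiral solutions, and how few fermions a given gauge symmetry requires.

Berryman, de Gouv\^ea, Hern\'andez and Kelly~\cite{mirrors}, building on Ref.~\cite{dGH}, obtained solutions by restricting complex representations of anomaly-free simple groups. Their \emph{imperfect mirrors} are easy to write down, but they are special. A single $\mbf{16}$ of $SO(10)$ allows rank at most five, and its largest $U(1)$ charge is never repeated in a chiral model.

Other methods are available. Any set of fermions can be completed to an anomaly-free one by adding fields with a few basic charges~\cite{BDS}. For one $U(1)$, the general solution is known for any number of fermions~\cite{CDF1,AGT}. For several, the problem amounts to finding rational linear subspaces of a cubic hypersurface~\cite{GN}, and it has been solved for $U(1)^2$ with six fermions~\cite{CDF2,GN}. Costa, Dobrescu and Fox~\cite{CDF2} proved that the smallest chiral $U(1)^2$ and $U(1)^3$ theories have six and eight fermions. To our knowledge, the minimum has not been determined for any higher rank.

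Here, we answer both questions. In Secs.~\ref{sec:U1} and \ref{sec:nonab} we show that combinations of mirrors give \emph{all} chiral, anomaly-free theories based on products of $SU(n)$ and $U(1)$ factors. For groups with a $U(1)$ factor, we also determine exactly when ordinary restriction from anomaly-free simple groups is enough. In Sec.~\ref{sec:app} we find the minimal number of fermions for $U(1)^m$ at every rank. Section~\ref{sec:ext} treats general compact groups and irrational charges. Throughout, ``anomaly-free'' refers to the local gauge and mixed gauge-gravitational anomalies.

\section{Chiral $U(1)^m$ theories from stacks of spinors}
\label{sec:U1}

All fermions are left-handed Weyl fields. We regard the charge, or weight, $q$ of a fermion as a linear function of an element $X$ of the Cartan subalgebra, and call the lattice of allowed weights $\Lambda$. For $U(1)^m$, $X=(y_1,\dots,y_m)$ and $\Lambda$ consists of the integer combinations of the $y_\alpha$. A representation $R$ is anomaly-free if
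\be
\sum_{q\in R}q=0\,,\qquad \sum_{q\in R}q^3=0 \label{anom}
\ee
identically in $X$.

We call $R$ \emph{chiral} if it contains no self-conjugate multiplet and no pair of conjugate multiplets. Removing these from an arbitrary $R$ leaves its \emph{chiral part}.\footnote{Pseudoreal multiplets are thus removed as well. They do not affect Eq.~\eqref{anom} and may be added back freely.} Let $\chi_R=\sum_q e^q$ be the character, and let a bar denote $X\to-X$. Irreducible characters are linearly independent, so two representations have the same chiral part if and only if they have the same \emph{chiral character}
\be
\Delta_R=\chi_R-\bar\chi_R=\sum_{q\in R}\,[q]\,,\qquad [q]\equiv e^q-e^{-q}\,.
\ee
Equation~\eqref{anom} says that $\Delta_R=O(X^5)$. An integer combination of characters will be called a virtual character.

A \emph{mirror} is an unordered list $\{a_1,\dots,a_{2N+1}\}$ with $N\geq2$, $2a_i\in\Lambda$ and $\sum_ia_i\in\Lambda$. Its fermions have charges $\pm a_1\pm\dots\pm a_{2N+1}$, with an even number of minus signs. These are the weights of the spinor of $SO(4N+2)$ in the parametrization of Ref.~\cite{mirrors}, and $N=2$ is the $\mbf{16}$. The chiral character factorizes,
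\be
\Delta=[a_1][a_2]\cdots[a_{2N+1}]\,, \label{product}
\ee
so that anomaly cancellation is manifest. A \emph{stack} is a finite collection of mirrors, with repetitions allowed. Reversing all the $a_i$ reverses $\Delta$. Hence, the chiral characters of stacks are exactly the integer combinations of the products~\eqref{product}.

Our first result is the following:

\medskip
\noindent(A) \emph{Every chiral, anomaly-free $U(1)^m$ theory is the chiral part of a stack of $\mbf{16}$s.}
\medskip

The case $m=1$ shows the idea. In units of $y_1$, the mirror $M_k=\{\frac12,\frac12,\frac12,\frac12,k\}$, $k\geq1$, has
\be
\Delta=[k+2]-4[k+1]+6[k]-4[k-1]+[k-2]\,.
\ee
Starting from the largest charge of a given theory, we subtract multiples of the $M_k$ until only $N_1[1]+N_2[2]$ is left. Equation~\eqref{anom} then gives $N_1+2N_2=N_1+8N_2=0$, so nothing is left. For example, the theory with charges $(5,-4,-4,1,1,1)$ is the chiral part of $M_3+2M_2+2M_1$.

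For general $m$ we use the products
\be
g=e^q\prod_{i=1}^d\,(e^{b_i}-1)\,,\qquad q,b_i\in\Lambda\,, \label{cube}
\ee
which we call \emph{cubes} of degree $d$.\footnote{Such products are classical in the Prouhet--Tarry--Escott problem~\cite{BI}, which was related to anomalies in Ref.~\cite{LTT}. The ideal $J$ below is the fourth power of the augmentation ideal, which also appears in the study of discrete anomalies~\cite{Hsieh}.} With $c=q+\frac12\sum_ib_i$, we have $g=e^c\prod_i[b_i/2]$ and therefore
\be
g-\bar g=\left(e^c-(-1)^de^{-c}\right)\prod_{i=1}^d\,[b_i/2]\,. \label{cubemirror}
\ee
For even $d\geq4$, this is the chiral character of the mirror $\{b_1/2,\dots,b_d/2,c\}$.

Let $\xi_\alpha=e^{y_\alpha}-1$, and let $J$ be the integer span of the monomials $e^q\xi_{\alpha_1}\cdots\xi_{\alpha_d}$ of degree $d\geq4$. Since $e^{-y}=1-\xi+\xi^2-\xi^3+e^{-y}\xi^4$, every virtual character $f$ equals, modulo $J$, an integer polynomial $p(\xi)$ of degree at most three. If $p\neq0$, its part of lowest degree, with $\xi\to y$, is the leading Taylor term of $f$. It follows that
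\be
f=O(X^4)\quad\Longrightarrow\quad f\in J\,. \label{inJ}
\ee

Now take $f=\chi_R$ with $R$ anomaly-free, and write
\be
p=p_0+\sum_\alpha A_\alpha\xi_\alpha+\sum_{\alpha\leq\beta}B_{\alpha\beta}\,\xi_\alpha\xi_\beta+p_3(\xi)\,,
\ee
with $p_3$ homogeneous of degree three. The linear and cubic Taylor terms of $\chi_R$ vanish. Thus $A_\alpha=0$ and
\be
\frac12\sum_{\alpha\leq\beta}B_{\alpha\beta}\,y_\alpha y_\beta(y_\alpha+y_\beta)+p_3(y)=0\,. \label{parity}
\ee
Because $p_3$ has integer coefficients, $B_{\alpha\beta}$ is even for $\alpha<\beta$. Consequently,
\be
\eta=p_0-\sum_\alpha B_{\alpha\alpha}\,\xi_\alpha\bar\xi_\alpha+\frac12\sum_{\alpha<\beta}B_{\alpha\beta}\left(\xi_\alpha\xi_\beta+\bar\xi_\alpha\bar\xi_\beta\right)
\ee
is a self-conjugate virtual character, and it agrees with $\chi_R$ through third order. By Eq.~\eqref{inJ},
\be
\Delta_R=F-\bar F\,,\qquad F=\chi_R-\eta\in J\,. \label{F}
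\ee
Multiplying out all but four factors in each monomial turns $F$ into an integer combination of cubes of degree four. By Eq.~\eqref{cubemirror}, each of these contributes one $\mbf{16}$. This proves (A).

\section{Nonabelian symmetries}
\label{sec:nonab}

Let $G=SU(n_1)\otimes\dots\otimes SU(n_k)\otimes U(1)^m$, with $n_i\geq2$ and no bound on the rank. The coordinates of $X$ now include the eigenvalues $h_{is}$ of the $i$th factor, with $\sum_sh_{is}=0$. The Weyl group permutes the eigenvalues of each factor.

In Ref.~\cite{mirrors}, a nonabelian symmetry arises when entries of a single mirror coincide. We ask instead that the Weyl group map the stack as a whole to itself. The Weyl-invariant integer combinations of the $e^q$ are precisely the virtual characters of $G$. The function $\Delta$ of an invariant stack is therefore a virtual character, and it is odd under conjugation. It is thus the chiral character of a unique chiral representation of $G$, which we call the theory defined by the stack.

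\medskip
\noindent(B) \emph{The chiral, anomaly-free theories with gauge group $G$ are exactly the theories defined by Weyl-invariant stacks.}
\medskip

Such theories are anomaly-free by Eq.~\eqref{product}. For the converse, we first extend Eq.~\eqref{F}. Let $\gamma_{il}$ be the $l$th elementary symmetric function of the $n_i$ quantities $e^{h_{is}}-1$. (These are Grothendieck's $\gamma$-operations~\cite{AT} on the fundamental representation.) They generate the virtual characters of $SU(n_i)$. We may omit $\gamma_{i1}$, since $\prod_se^{h_{is}}=1$ reads $\sum_{l\geq1}\gamma_{il}=0$.

Give $\gamma_{il}$ degree $l$. Let $J$ now be spanned by the monomials $e^q\prod\xi\prod\gamma$ of degree at least four, where $q$ involves only the $y_\alpha$. The leading Taylor term of $\gamma_{il}$ is the elementary symmetric function $c_{il}$ of the $h_{is}$. The $y_\alpha$ and the $c_{il}$ with $2\leq l\leq n_i$ are algebraically independent, so the proof of Eq.~\eqref{inJ} is unchanged.

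The polynomial $p$ acquires terms $\sum_iC_i\gamma_{i2}$, and $p_3$ now depends on the $\gamma$s as well. We have
\be
\gamma_{i2}=c_{i2}-\tfrac32\,c_{i3}+O(X^4)\,,
\ee
with $c_{i3}=0$ if $n_i=2$. Hence, $p_3(y)$ in Eq.~\eqref{parity} is replaced by $p_3(y,c)-\frac32\sum_iC_ic_{i3}$. As before, $B_{\alpha\beta}$ is even for $\alpha<\beta$, and in addition $C_i$ is even if $n_i\geq3$. If $n_i=2$, then $\gamma_{i2}=\bar\gamma_{i2}$. In both cases $\frac12C_i(\gamma_{i2}+\bar\gamma_{i2})$ is a virtual character. Adding these terms to $\eta$ establishes Eq.~\eqref{F} for $G$.

Writing out the symmetric functions turns a monomial of degree $d\geq4$ into a sum of cubes, whose data $(q;b_1,\dots,b_d)$ are permuted by the Weyl group. It is therefore enough to express $g-\bar g$ through mirrors by a rule that is symmetric in the $b_i$ and commutes with the Weyl group. For even $d$, Eq.~\eqref{cubemirror} is such a rule.

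For odd $d\geq5$ we combine two identities. First, $(e^c+e^{-c})[a]=[a+c]+[a-c]$ and Eq.~\eqref{cubemirror} give
\be
d\,(g-\bar g)=\sum_{i=1}^d\big([b_i/2+c]+[b_i/2-c]\big)\prod_{j\neq i}[b_j/2]\,. \label{odd1}
\ee
Second, for $S\subseteq\{1,\dots,d\}$ let $b_S=\sum_{i\in S}b_i$. From $[b]=(e^b-1)(1+e^{-b})$ we obtain $\prod_i[b_i]=\sum_Se^{-q-b_S}g$. Conjugation sends the term labeled by $S$ to minus the term labeled by its complement, whose size has the opposite parity. In terms of the cubes $g_S=(e^{-q-b_S}-1)g$, which have even degree, this gives
\be
2^{d-1}(g-\bar g)=\prod_{i=1}^d\,[b_i]-\sum_{|S|\ {\rm even}}(g_S-\bar g_S)\,. \label{odd2}
\ee
The right-hand sides of Eqs.~\eqref{odd1} and \eqref{odd2} are integer combinations of mirrors with the required symmetry. Since $d$ and $2^{d-1}$ are coprime, a fixed integer combination of the two equals $g-\bar g$. This proves (B).

As an example, take $SU(3)\otimes U(1)$ and the three $\mbf{16}$s $\{h_s/2,h_s/2,h_t/2,h_t/2,y\}$ with $s<t$. None is Weyl-invariant, but their stack is. It has $\Delta=[y](\chi_{\mbf 8}-3\chi_{\mbf 3}-3\bar\chi_{\mbf 3}+10)$, so the particle content is
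\be
\mbf 8_1\,,\quad 3\times\mbf 3_{-1}\,,\quad 3\times\overline{\mbf 3}_{-1}\,,\quad 10\times\mbf 1_1\,, \label{example}
\ee
where subscripts are $U(1)$ charges.

This theory cannot be obtained from any anomaly-free simple group. To make this precise, say that a theory \emph{descends} if it is the chiral part of a direct sum of representations, each obtained by restriction along a Lie algebra homomorphism into some anomaly-free simple algebra.

\medskip
\noindent(C) \emph{Let $m\geq1$. All chiral, anomaly-free theories with gauge group $G$ descend if and only if $G$ has no factor $SU(n)$ with $n\geq3$.}
\medskip

Suppose first that all $n_i=2$. A monomial of odd degree in $J$ contains a factor $\xi_\alpha$. Multiplying it out leaves monomials of even degree $d\geq4$, and each of these is a single cube. The entries of its mirror, multiplied by two, are the weights of a $(d+1)$-dimensional representation made of doublets and singlets. That representation maps the algebra of $G$ into $\mathfrak u(d+1)\subset\mathfrak{so}(2d+2)$, and the mirror is the restriction of the spinor.

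For the other direction, we show that every theory that descends obeys the sum rule
\be
\tr\,(YH^4)=0\,, \label{sumrule}
\ee
where $H$ belongs to an $\mathfrak{su}(3)$ subalgebra and $Y$ commutes with that subalgebra. Self-conjugate matter does not contribute, so we need only consider a representation of one anomaly-free simple group. The trace in Eq.~\eqref{sumrule} is proportional to the derivative of the invariant $\tr X^5$ at $H$ in the direction $Y$. Among these groups~\cite{GG}, only $SO(10)$ and $E_6$ have an invariant of degree five, and it is unique up to scale~\cite{Humphreys}. We may assume that $\mathfrak{su}(3)$ is embedded nontrivially.

For $SO(10)$, the invariant is the Pfaffian $a_1a_2a_3a_4a_5$. The real representation $\mbf{10}$ restricts to $\mbf 3+\overline{\mbf 3}+4\times\mbf 1$ or to $\mbf 8+2\times\mbf 1$. In either case $H$ has at least four zero eigenvalues. Two of the $a_i$ then vanish at $H$, and so does the derivative.

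For $E_6$, it suffices to take the $\mbf{27}$, whose quintic trace is nonzero on $\mathfrak{so}(10)$. Conjugate $Y$ into the dominant chamber. Anything that commutes with $Y$ commutes with each fundamental coweight occurring in $Y$. By linearity, we may thus take $Y$ to be a fundamental coweight. Then $SU(3)$ lies in
\be
SU(6)\,,\quad SU(3)^2\otimes SU(2)\,,\quad SU(5)\otimes SU(2)\,,\quad{\rm or}\quad SO(10)\,.
\ee
Equation~\eqref{sumrule} holds whenever $Y$ lies in a semisimple algebra commuting with $H$, because $Y$ is then a sum of commutators within that algebra. The subgroups $SU(6)\otimes SU(2)$ and $SU(3)^3$ of $E_6$~\cite{Slansky} show that the centralizers of $SU(6)$, of $SU(3)^2$, and of the standard $SU(3)\subset SU(5)\subset SO(10)$ are semisimple. This covers every case except $\mbf{10}\to\mbf 8+2\times\mbf 1$, for which $\mbf{27}\to3\times\mbf 8+3\times\mbf 1$. There, $\tr(YH^4)$ and $\tr(YH^2)$ are both proportional to the total charge of the three octets, which vanishes by anomaly cancellation.

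Finally, for $n\geq3$, consider the $SU(n)\otimes U(1)$ theory with an adjoint of charge $1$, $n$ copies of $\mbf n_{-1}+\overline{\mbf n}_{-1}$, and $n^2+1$ singlets of charge $1$. For $n=3$ this is Eq.~\eqref{example}. It is anomaly-free, because $\Delta=[y](\chi_{\mbf n}-n)(\bar\chi_{\mbf n}-n)=O(X^5)$. For $H={\rm diag}(1,-1,0,\dots,0)$, however,
\be
\tr\,(YH^4)=32+4(n-2)-4n=24\,.
\ee
This proves (C). In particular, the SM gauge group has chiral, anomaly-free theories that do not descend, although all of them are produced by (B).

\section{Applications: the smallest chiral theories}
\label{sec:app}

We now count fermions. As usual, the charges of a $U(1)^m$ theory are required to span an $m$-dimensional space, since otherwise a gauge boson decouples. For $m=1$, five fermions are necessary and sufficient~\cite{BDS,dGH}. For all other ranks we find:

\medskip
\noindent(D) \emph{For every $m\geq2$, the smallest number of Weyl fermions in a chiral, anomaly-free $U(1)^m$ theory with integer charges is}
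\be
n_{\min}(m)=2\left\lceil\frac{4m}{3}\right\rceil. \label{nmin}
\ee

The first values are:
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c|c|c|c}
$m$ & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10\\ \hline
$n_{\min}$ & 6 & 8 & 12 & 14 & 16 & 20 & 22 & 24 & 28
\end{tabular}
\end{center}
For comparison, the representations of $SO(10)$, $E_6$ and $SO(14)$ used in Ref.~\cite{mirrors} realize $m=5,6,7$ with 16, 27 and 64 fermions.

\subsection{Optimal mirrors}

Let $a,b,c,d$ be independent charges. The identities
\be
[a][b][a+b]=[2a+2b]-[2a]-[2b]\,,\qquad [a][b][a+b][a-b]=[3a][b]-[a][3b]
\ee
give three theories, each the chiral part of one $\mbf{16}$:
\begin{itemize}
\item The mirror $\{a,b,a+b,c,d\}$ has rank four and twelve fermions. Their charges are $x\pm(c+d)$ and $-x\pm(c-d)$, for $x=2a+2b,\,-2a,\,-2b$.
\item The mirror $\{a,b,a+b,a-b,c\}$ has rank three and eight fermions. Their charges are $3a\pm(b+c)$, $-3a\pm(b-c)$, $-a\pm(3b+c)$ and $a\pm(3b-c)$.
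\item Setting $c=a+2b$ in the last model removes one pair. This leaves rank two and six fermions, with charges $4a+3b$, $2a-3b$, $-4a-b$, $-2a-5b$, $5b$ and $b$.
\end{itemize}
Every $m\geq2$ is a sum of 3s and at most one 2 or 4. The corresponding direct sum has the number of fermions in Eq.~\eqref{nmin}. Direct sums of the solutions of Ref.~\cite{CDF2} give the same count, so the substance of (D) is that nothing smaller exists.

\subsection{The lower bound}
\label{sec:lower}

Consider a chiral, anomaly-free theory with $n$ fermions. Call a nonempty subset of them a \emph{block} if $\sum q^3=0$ on it and on none of its proper nonempty subsets. Removing blocks one at a time partitions the theory into blocks. The linear anomaly need not cancel within a block. Suppose that a block has $\nu$ fermions, whose charges span $r$ dimensions.

We use the splitting theorem of Lovitz and Petrov~\cite{LP}; related bounds for powers of linear forms appear in Ref.~\cite{Sladek}. For three factors it reads as follows. Take $\nu\geq2$ nonzero product tensors over any field, whose first, second and third factors span spaces of dimensions $d_1$, $d_2$ and $d_3$. If the tensors span at most $\sum_j(d_j-1)$ dimensions, they can be divided into two nonempty sets whose spans meet only in zero.

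The tensors $q\otimes q\otimes q$ of a block admit no such division, since each set would sum to zero. They therefore span at least $3r-2$ dimensions. They are also linearly dependent, so
\be
\nu\geq3r-1\,. \label{LPbound}
\ee

For $r\leq2$, integrality improves this bound. The input is Euler's theorem that $x^3+y^3+z^3=0$ has no solution in nonzero integers~\cite{HW}. If $r=1$, chirality excludes $\nu=2$ and Euler's theorem excludes $\nu=3$. Hence $\nu\geq4$.

If $r=2$, we claim that $\nu\geq6$. Suppose that $\nu=5$. The cubes of at most four pairwise nonparallel binary linear forms are linearly independent, by the Vandermonde determinant. If two charges were parallel, the cubes would thus cancel separately along each direction, which is impossible in a block of rank two. So all the determinants $p_{ij}=\det(q_i,q_j)$, $i\neq j$, are nonzero, and the five cubes obey a single linear relation. This relation is
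\be
\sum_{i=1}^5\frac{q_i^3}{P_i}=0\,,\qquad P_i=\prod_{j\neq i}p_{ij}\,.
\ee
Indeed, in coordinates with $q_i=\lambda_i(y_1+\tau_iy_2)$, it reduces to Lagrange's identities $\sum_i\tau_i^l/\prod_{j\neq i}(\tau_j-\tau_i)=0$ for $0\leq l\leq3$. Since $\sum_iq_i^3=0$, the $P_i$ have a common value $P$.

Now define the nonzero integers
\be
z_1=p_{12}p_{34}\,,\qquad z_2=-p_{13}p_{24}\,,\qquad z_3=p_{14}p_{23}\,.
\ee
The Pl\"ucker identity gives $z_1+z_2+z_3=0$, while
\be
(z_1z_2z_3)^2=\frac{P_1P_2P_3P_4}{P_5}=P^3\,.
\ee
Thus $z_1z_2z_3$ is a cube. After division by their greatest common divisor, the $z_i$ are pairwise coprime and their product is still a cube. Each of them is then a cube, contradicting Euler's theorem. This proves the claim.

The \emph{excess} $3\nu-8r$ of a block is therefore at least $4$ for $r=1$, at least $2$ for $r=2$, and at least $r-3$ for $r\geq3$. It is never negative, and it can equal $1$ only for $(r,\nu)=(4,11)$. The ranks of the blocks add up to at least $m$, so
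\be
3n-8m=\sum_{\rm blocks}(3\nu-8r)+8\Big(\sum_{\rm blocks}r-m\Big)\geq0\,. \label{excess}
\ee

If $3n-8m=1$, the ranks add up to exactly $m$, and the spans of the blocks are independent. The linear anomaly then cancels in each block, and one block is a chiral, anomaly-free $U(1)^4$ theory with eleven fermions. We show in the next subsection that there is none. Since $3n-8m\equiv m$ modulo 3, it follows that $3n-8m\geq0,4,2$ for $m\equiv0,1,2$, respectively. This is the bound in Eq.~\eqref{nmin}.

\subsection{$U(1)^4$ with eleven fermions}

Assume that such a theory exists. We obtain a contradiction by studying divisibility by powers of two. All divisibility statements refer to the ring $\mathcal O$ of rational numbers with odd denominator, in which the odd elements are invertible.

\emph{Pairing.} Take a basis of the lattice generated by the charges and reduce modulo 2.\footnote{The reduction is a triorthogonal code, a connection developed in Ref.~\cite{PR}. The pairing argument in this paragraph is a standard property of Reed--Muller codes.} The charges fall into classes that span $\mathbb F_2^4$. By the cubic anomaly equations, any polynomial on $\mathbb F_2^4$ of degree at most three with no constant term sums to zero over the fermions. At least one of the fifteen nonzero classes, say $\zeta_0$, is empty. For any other nonzero class $\zeta$, the indicator function of the affine line $\{\zeta,\zeta_0\}$ is such a polynomial. Hence, every nonzero class contains an even number of fermions.

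Choose four charges $x_1,\dots,x_4$ whose classes form a basis, and a partner for each in the same class. Every charge is a combination of the $x_j$ with coefficients in $\mathcal O$. The eleven charges can be labeled
\be
x_i\,,\quad s_i-x_i\quad(i=1,\dots,4)\,,\qquad u\,,\quad v\,,\quad w\,, \label{label}
\ee
in such a way that $s_i$, $u+v$ and $w$ have even coefficients. We call any such labeling \emph{admissible}. Write $s_i=\sum_js_{ij}x_j$, $u=\sum_ju_jx_j$, and similarly for $v$ and $w$. For arbitrary indices, define
\be
\Theta_{ijk}=u_iu_ju_k+v_iv_jv_k+w_iw_jw_k+\sum_ls_{li}s_{lj}s_{lk}\,.
\ee
With $i,j,k$ distinct, the anomaly equations are
\begin{align}
u_j+v_j+w_j+\textstyle\sum_ls_{lj}&=0\,, \label{e0}\\
3s_{ii}(1-s_{ii})+\Theta_{iii}&=0\,, \label{e1}\\
s_{ij}(1-2s_{ii})-s_{ji}^2+\Theta_{iij}&=0\,, \label{e2}\\
s_{ij}s_{ik}+s_{ji}s_{jk}+s_{ki}s_{kj}&=\Theta_{ijk}\,. \label{e3}
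\end{align}

\emph{Rescaling.} For fixed $j$, the seven numbers $u_j,v_j,w_j,s_{1j},\dots,s_{4j}$ do not all vanish. If they did, Eq.~\eqref{e2} would give $s_{jk}=0$ for all $k\neq j$, so that $s_j=0$ and the theory would contain a vector-like pair. Let $\pi_j$ be the largest power of two dividing these seven numbers. Then $\pi_i\pi_j\pi_k$ divides $\Theta_{ijk}$ for all indices.

We claim that $\pi_i^2\pi_j$ divides $s_{ij}$. For $i=j$ this follows from Eq.~\eqref{e1}. For $i\neq j$, work modulo $\pi_i^2\pi_j$. Equation~\eqref{e2} makes $s_{ij}$ a multiple of $s_{ji}^2$. The same equation with $i$ and $j$ exchanged makes $s_{ji}$ a multiple of $s_{ij}^2-\Theta_{jji}$, and $\Theta_{jji}^2\equiv0$. Thus $s_{ij}\equiv\lambda s_{ij}^2$ for some $\lambda\in\mathcal O$. Since $1-\lambda s_{ij}$ is odd, the claim follows.

We may therefore define elements of $\mathcal O$ by
\be
s_{ij}=\pi_i^2\pi_j\,\sigma_{ij}\,,\qquad (u_j,v_j,w_j)=\pi_j\,(U_j,V_j,W_j)\,,\qquad t_j=U_j+V_j\,,
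\ee
and
\be
\theta_{ijk}=\frac{\Theta_{ijk}}{\pi_i\pi_j\pi_k}=U_iU_jU_k+V_iV_jV_k+W_iW_jW_k+\sum_l\pi_l^6\,\sigma_{li}\sigma_{lj}\sigma_{lk}\,. \label{theta}
\ee
Equations~\eqref{e0}--\eqref{e3} become
\begin{align}
t_j+W_j+\textstyle\sum_l\pi_l^2\sigma_{lj}&=0\,, \label{f0}\\
3\sigma_{ii}(1-s_{ii})+\theta_{iii}&=0\,, \label{f1}\\
\sigma_{ij}(1-2s_{ii})-\pi_j^3\sigma_{ji}^2+\theta_{iij}&=0\,, \label{f2}\\
\pi_i^3\sigma_{ij}\sigma_{ik}+\pi_j^3\sigma_{ji}\sigma_{jk}+\pi_k^3\sigma_{ki}\sigma_{kj}&=\theta_{ijk}\,. \label{f3}
\end{align}

\emph{Parities.} We show next that, in a suitable admissible labeling, all $U_j$ and $V_j$ are odd. Congruences in this step are modulo 2. Let $K$ be the number of indices with $\pi_i=1$.

If $\pi_i=1$, admissibility implies that $U_i$ and $V_i$ are odd, while $W_i$ and all the $\pi_l\sigma_{li}$ are even. Then $\theta_{iij}\equiv t_j$, and Eqs.~\eqref{f1} and \eqref{f2} give $\sigma_{ij}\equiv t_j$. Using also Eq.~\eqref{f0}, we find for all $i$ and $j$ that
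\be
\pi_i\sigma_{ij}\equiv\pi_it_j\,,\qquad W_j\equiv(1+K)\,t_j\,. \label{par}
\ee
Equation~\eqref{f3} now reads
\be
U_iU_jU_k+V_iV_jV_k+t_it_jt_k\equiv\pi_it_jt_k+\pi_jt_it_k+\pi_kt_it_j\,. \label{triple}
\ee

By Eq.~\eqref{par} and the definition of $\pi_j$, the numbers $U_j$ and $V_j$ are not both even. Exactly one of $t_j,U_j,V_j$ is therefore even, and we set $\kappa_j=0,1,2$ accordingly. Note that $\kappa_j=0$ if $\pi_j=1$. The left-hand side of Eq.~\eqref{triple} is even exactly when $\kappa_i,\kappa_j,\kappa_k$ are all equal or all different, that is, when 3 divides their sum. We want all $\kappa_j=0$. There are three cases:
\begin{itemize}
\item $K\geq2$. Take $\pi_i=\pi_j=1$. Then $t_i$ and $t_j$ are even, and so is the right-hand side of Eq.~\eqref{triple}. Hence $\kappa_k=0$ for both remaining values of $k$.
\item $K=0$. Any three of the four $\kappa$s have a sum divisible by 3, so all four are equal. Here $u,v,w$ are all even and $W_j\equiv t_j$. Permuting $u,v,w$ is admissible and preserves the $\pi_j$, and a suitable permutation makes all $\kappa_j=0$.
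\item $K=1$, say $\pi_1=1$. For $i=1$, the right-hand side of Eq.~\eqref{triple} is $t_jt_k$. If one of $\kappa_j,\kappa_k$ vanishes, so does the other. If neither does, 3 does not divide their sum. Thus $\kappa_2=\kappa_3=\kappa_4$. The charges $s_1-x_1$, $u$ and $v$ are all congruent to $x_1$, so permuting them is admissible, and it preserves the $\pi_j$. For $j>1$, their coefficients of $x_j$, divided by $\pi_j$, are congruent to $t_j$, $U_j$ and $V_j$. A suitable permutation again makes all $\kappa_j=0$.
\end{itemize}

\emph{Descent.} In this labeling all $t_j$ are even. By Eq.~\eqref{par}, so are all $W_j$ and $\pi_i\sigma_{ij}$. The $t_j$ do not all vanish, because $u+v\neq0$. Let $\rho$ be the largest power of two dividing every $t_j$ and every $\sigma_{ij}$. By Eq.~\eqref{f0}, it also divides every $W_j$.

Now work modulo $2\rho$. The last two terms of Eq.~\eqref{theta} vanish, as do the terms $\pi^3\sigma\sigma$ in Eqs.~\eqref{f2} and \eqref{f3}. Substituting $V_j=t_j-U_j$, with $U_j$ odd, gives
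\be
\theta_{ijk}\equiv t_i+t_j+t_k\pmod{2\rho}
\ee
for all indices. By Eq.~\eqref{f3}, any three of the four $t_j$ sum to zero. Adding these four relations gives $3\sum_jt_j\equiv0$, and hence each $t_j\equiv0$. Equations~\eqref{f1} and \eqref{f2} then give $\sigma_{ij}\equiv0$ for all $i$ and $j$. This contradicts the definition of $\rho$ and completes the proof of (D).

\section{Extensions}
\label{sec:ext}

\subsection{Other gauge groups}

The lower bound does not require an abelian group: \emph{if the Lie algebra of a compact connected group of rank $m\geq2$ acts faithfully on a chiral, anomaly-free representation $R$, then $\dim R\geq2\lceil4m/3\rceil$.}

To see this, restrict $R$ to the maximal torus and take the chiral part. By (D), we need only show that the surviving weights, which are those appearing in $\Delta_R$, span $m$ dimensions. Let $\mathfrak n$ be the subspace of the Cartan subalgebra on which they all vanish. It is Weyl-invariant.

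If $\mathfrak n$ contains a noncentral element, subtracting a suitable reflection of that element shows that it contains a coroot. It then contains the whole Cartan subalgebra of a simple factor. A nonzero $\mathfrak n$ thus contains the Cartan subalgebra of a nonzero ideal, either simple or central, and $\Delta_R$ is a virtual character of the quotient by that ideal. Since $R$ is chiral, none of its irreducible characters cancels in $\Delta_R$. By linear independence of characters, the ideal acts trivially on $R$, contrary to assumption.

\subsection{Irrational charges}

The slope $8/3$ in Eq.~\eqref{nmin} depends on charge quantization. \emph{With real charges, the minimum for $m\geq2$ is $\lceil5m/2\rceil$.} Indeed, Eq.~\eqref{LPbound} remains valid, and chirality gives $\nu\geq3$ for $r=1$. Hence $\nu\geq5r/2$ for every block. Conversely, the five charges
\be
y_1\cos(2\pi j/5)+y_2\sin(2\pi j/5)\,,\qquad j=0,\dots,4\,,
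\ee
are chiral and satisfy Eq.~\eqref{anom}. Direct sums of these pentagons, with one eight-fermion theory of rank three if $m$ is odd, attain the bound.

\section{Discussion}

Spinors account for all local anomaly cancellation in products of $SU(n)$ and $U(1)$ groups, including theories that violate the sum rule~\eqref{sumrule} and so cannot come from an anomaly-free simple group. The procedure is: (i) choose any finite collection of mirrors in the weight lattice of $G$; (ii) add their distinct images under the Weyl group; and (iii) sum the products~\eqref{product} and read off the multiplets with positive coefficients. Every output is chiral and anomaly-free, and every such theory is an output. The most economical abelian theories are built from just three types of $\mbf{16}$, and they require eight fermions for every three gauge bosons at large rank.

Different stacks can define the same theory, and the number of fermions is known only after vector-like states are removed. Results (A) and (B) therefore do not parametrize the solutions with a prescribed number of fermions, as Refs.~\cite{CDF1,CDF2,GN} do at low rank. We have also not determined the minimum for a specified nonabelian group, which can exceed the bound set by its rank. At the abelian minimum, Eq.~\eqref{excess} gives some further information. There $3n-8m\leq4$, so the blocks have independent spans and are separately anomaly-free. The classification of all smallest theories thus reduces to that of blocks of rank at most seven.

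\end{document}
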